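\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathbb C}}
\def\MM{{\mathbb M}}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\F{{\cal F}}
\def\H{{\cal H}}
\def\N{{\cal N}}
\def\O{{\cal O}}
\def\S{{\cal S}}
\def\X{{\cal X}}
\def\Ad{{\rm Ad}\,}

\title{{\bf A Short Proof of the Classification of Subsystems for
Graded-Local Nets with Trivial Superselection Structure}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carpi and Conti showed that if a graded-local net $\F$ on four-dimensional
Minkowski spacetime has trivial superselection structure, then every local
Haag-dual covariant subsystem is the fixed-point net of a compact group acting
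on a graded tensor factor of $\F$. We give a short proof of this theorem.
Finiteness of statistics is read off from the conditional expectation of a
single charged field. The tensor factorization follows from one application of
the Tomita operator of a wedge. The argument treats Bose and Fermi nets, and
full and non-full subsystems, together. It does not use the split property.
\end{abstract}

\section{Introduction}

In algebraic quantum field theory a model is specified by a net of von Neumann
algebras, and one may ask which smaller nets it contains. There are two evident
constructions. One can take the fixed points of a compact group of internal
symmetries, and one can keep a single factor of a tensor product. By the theorem
of Doplicher and Roberts \cite{DR}, every observable net $\B$ arises in the
first way from its canonical field net $\F_\B$.

Carpi and Conti proved that these two constructions give all local Haag-dual
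covariant subsystems $\B$ of a net $\F$ with trivial superselection structure.
They treated local nets in \cite{CC1} and graded-local nets in
\cite[Theorems 3.4 and 3.8]{CC2}. Their result is that $\F$ is the graded tensor
product of $\F_\B$ and the coset subsystem $\B^c$.

Their proofs, which are the only ones we know of, have two parts. The first
shows that $\F_\B$ acts on the Hilbert space of $\F$ as a multiple of its vacuum
representation. It uses the split property to disintegrate representations
\cite{KLM}, proves that the sectors of $\B$ are covariant with positive energy,
and then applies a criterion for finite statistics from \cite{DHR2}. The second
part turns this factorization of the Hilbert space into a factorization of the
net. In \cite{CC1} this is done by the splitting theorem of Ge and Kadison
\cite{GK}. In \cite{CC2} it takes a long analysis of intersections of wedges by
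half-sided modular inclusions, the theory of nets of subfactors \cite{LR}, and a
separate reduction to full subsystems.

\medskip
We keep this division and replace both parts by direct arguments. For the first,
let $\psi$ be a field carrying a charge of $\B$ and let $\varepsilon$ be the
conditional expectation onto $\B$. The operator $\varepsilon(\psi\psi^*)$
produces an irreducible subcharge. For an irreducible charge it is, up to sign,
the statistics parameter, which therefore cannot vanish (Theorem
\ref{statistics}). For the second part we compress the algebra generated by a
wedge algebra and $\F_\B$ to the multiplicity space. The Tomita operator of the
wedge shows that the vacuum is separating for the compression (Proposition
\ref{key}), and Takesaki's theorem then gives the factorization. From
superselection theory we quote only the basic results of \cite{DHR1,DR} and the
functoriality of $\B\mapsto\F_\B$ \cite{CDR}, which is needed to state the
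theorem.

Several ideas are borrowed. The extension of endomorphisms from $\B$ to the
ambient net, and the passage from wedges to double cones, are used as in
\cite{CC1}. The first half of the proof of Theorem \ref{statistics} is a form of
Tomiyama's theorem that normal conditional expectations preserve atomicity
\cite{To}. The second half uses the familiar expression of the statistics
operator through fields \cite{DR}. Proposition \ref{key} is an analogue of the
fact that, in the presence of a trace, the central vectors for a subalgebra come
from its relative commutant, see \cite[Sect.~3.3.2]{Bu}. Related questions for
chiral nets are studied in \cite{Lo,Ko}. For general facts on operator algebras
we refer to \cite{KR}.

\section{Preliminaries and assumptions}

The letters $\O$ and $W$ denote open double cones and open wedges in Minkowski
spacetime $\MM_4$, and $\S'$ is the interior of the causal complement of a
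region $\S$. For any net we put $\F(\S)=\bigvee_{\O\subset\S}\F(\O)$, and we
write $\F$ also for the quasi-local $C^*$-algebra. We fix a net $\F$ of von
Neumann algebras on a separable Hilbert space $\H$ with the following
properties, numbered as in \cite{CC2}.

\begin{itemize}
\item[(i)] {\it Isotony.} $\F(\O_1)\subset\F(\O_2)$ for $\O_1\subset\O_2$.
\item[(ii)] {\it Graded locality.} A selfadjoint unitary $\kappa$ normalizes
each $\F(\O)$. With $Z=(I+i\kappa)/(1+i)$, the algebras $\F(\O_1)$ and
$Z\F(\O_2)Z^*$ commute for $\O_1\subset\O_2'$.
\item[(iii)] {\it Covariance.} A continuous unitary representation $U$ of the
covering of the connected Poincar\'e group commutes with $\kappa$ and satisfies
$U(L)\F(\O)U(L)^*=\F(L\O)$.
\item[(iv)] {\it Vacuum.} The translation invariant vectors are the multiples of
a unit vector $\Omega$, and $\kappa\Omega=\Omega$.
\item[(v)] {\it Positive energy.} The translations have spectrum in the closed
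forward light cone.
\item[(vi)] {\it Reeh--Schlieder property.} $\Omega$ is cyclic and separating
for each $\F(\O)$.
\item[(vii)] {\it Twisted Haag duality.} $\F(\O)'=Z\F(\O')Z^*$.
\item[(viii)] {\it TCP covariance.} An antiunitary $\Theta$ satisfies
$\Theta\F(\O)\Theta^{-1}=\F(-\O)$ and
$\Theta U(\Lambda,x)\Theta^{-1}=U(\Lambda,-x)$.
\item[(ix)] {\it Bisognano--Wichmann property.} For $W=\{x:x^1>|x^0|\}$, the
modular group $\Delta_W^{it}$ of $(\F(W),\Omega)$ is given by the boosts
preserving $W$. The modular conjugation is $J_W=Z\Theta U(r)$, where $r$ is the
rotation by $\pi$ about the first axis.
\end{itemize}

The split property, which is assumption (x) of \cite{CC2}, is omitted.

We write $X=X_++X_-$ for the decomposition of an operator into even and odd
parts, so that $ZXZ^*=X_++i\kappa X_-$. Superscripts $b$ and $f$ denote the even
and odd parts of an algebra. The following consequences of the axioms are
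standard \cite{Bo00,GL}. The vector $\Omega$ is $U$-invariant, and up to scalars
it is the only vector invariant under the boosts of a wedge. The operator
$\kappa$ represents the rotation by $2\pi$. For each wedge,
$\F(W')'=Z\F(W)Z^*$. Finally, every double cone in $\O'$ lies in $W'$ for some
$W\supset\O$ \cite{TW}, so twisted duality gives
$\F(\O)=\bigcap_{W\supset\O}\F(W)$.

\begin{definition}
A {\rm covariant subsystem} is a nontrivial isotonous net of von Neumann
subalgebras $\N(\O)\subset\F(\O)$ with $U(L)\N(\O)U(L)^*=\N(L\O)$. It is
{\rm local} if it is contained in $\F^b$, and {\rm Haag-dual} if
$\N(\O)=\bigcap_{W\supset\O}\N(W)$. Its {\rm coset} is the net
$\N^c(\O)=\N(\MM_4)'\cap\F(\O)$. It is {\rm full} if $\N^c$ is trivial.
\end{definition}

We put $\H_\N=\overline{\N(\MM_4)\Omega}$ and denote restriction to $\H_\N$ by a
hat. The next lemma collects known facts, cf.\ \cite[Sect.~2 and Lemma
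3.1]{CC1} and \cite[Sect.~2 and Proposition A.2]{CC2}. For completeness we prove
it in the appendix. Property B means that, for $\overline{\O}_1\subset\O$, each
nonzero projection of $\B(\O_1)$ is equivalent to $I$ in $\B(\O)$. A
representation is DHR if it is unitarily equivalent to the vacuum representation
on the observables localized in $\O'$, for every $\O$.

\begin{lemma}\label{standard}
Let $\N$ be a covariant subsystem and $W$ a wedge.
\begin{itemize}
\item[(a)] $\N(W)\Omega$ is dense in $\H_\N$, and
$\Theta\N(W)\Theta^{-1}=\N(-W)$.
\item[(b)] $\hat\N(W)\vee\hat\N(W')=B(\H_\N)$.
\item[(c)] If $\B$ is a local Haag-dual covariant subsystem, then $\hat\B$ has
Haag duality and property B, and the representation of $\B$ on $\H$ is DHR.
There is a conditional expectation $\varepsilon:\F\to\B$ preserving the vacuum
state.
\end{itemize}
\end{lemma}

We use two theorems on von Neumann algebras.

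\begin{itemize}
\item[(T1)] {\it Takesaki's theorem} \cite{Ta}. Let $\Omega$ be cyclic and
separating for $M$, let $M_0\subset M$ be a von Neumann subalgebra invariant
under the modular group, and let $E$ project onto $\overline{M_0\Omega}$. Then
$M_0=M\cap\{E\}'$. The modular objects of $M$ commute with $E$ and restrict to
those of $M_0E$. In particular $M_0=M$ if $E=I$.
\item[(T2)] {\it The commutation theorem} $(M\otimes N)'=M'\otimes N'$
\cite[Theorem 11.2.16]{KR}. Taking commutants, it gives
$\bigcap_i(M_i\otimes N_i)=(\bigcap_iM_i)\otimes(\bigcap_iN_i)$.
\end{itemize}

We also use three results of superselection theory. Here $\A$ is an irreducible
local net with Haag duality and property B, and $\pi_0$ is its vacuum
representation. A {\it morphism} is a localized transportable endomorphism, and
$(\rho,\rho_1)$ is the space of intertwiners from $\rho$ to $\rho_1$.

\begin{itemize}
\item[(S1)] \cite{DHR1,DHR2} Each nonzero subrepresentation of a DHR
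representation is equivalent to $\pi_0\circ\rho$ for a morphism $\rho$. If
$\rho$ and $\rho_1$ are localized in $\O$, then $(\rho,\rho_1)\subset\A(\O)$.

Let $\sigma$ be an irreducible morphism localized in $\O$, and let $u\in\A$ be a
unitary such that $\Ad u\circ\sigma$ is localized in a double cone in $\O'$. Let
$\phi$ be a left inverse of $\sigma$, that is, a positive unital map of $\A$
with $\phi(\sigma(A)B)=A\phi(B)$. Then $\sigma$ has finite statistics if and
only if $\phi(u^*\sigma(u))\neq0$. In that case there is a morphism $\bar\sigma$
with finite statistics such that $\sigma\bar\sigma$ contains the identity.

\item[(S2)] \cite[Sects.~3 and 5]{DR} The canonical field net $\F_\A$ is
irreducible, graded-local and satisfies twisted duality. Its gauge group $G$ is
compact, fixes the vacuum and has the grading operator in its centre. One has
$\F_\A(\O)^G=\A(\O)$ and $\A'\cap\F_\A(\O)=\CC I$.

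If $\sigma$ has finite statistics and is localized in $\O$, then
$$H_\sigma=\{\psi\in\F_\A:\psi A=\sigma(A)\psi\ \mbox{for all } A\in\A\}$$
lies in $\F_\A(\O)$. It is spanned by homogeneous isometries
$\psi_1,\dots,\psi_d$ with $\sum_i\psi_i\psi_i^*=I$. The products $A\psi$, with
$A\in\A(\O)$ and $\psi\in H_\sigma$ for such an irreducible $\sigma$, span a
$\sigma$-weakly dense subspace of $\F_\A(\O)$.

\item[(S3)] \cite[Theorems 2.2 and 3.5]{CDR} Let $\B\subset\A$ be an inclusion
of two such nets. Each morphism $\rho$ of $\B$ extends canonically to a morphism
$\tilde\rho$ of $\A$ with the same localization, and
$(\rho,\rho_1)\subset(\tilde\rho,\tilde\rho_1)$. The inclusion extends to a
graded inclusion $\F_\B\subset\F_\A$ which identifies $H_\sigma$ with
$H_{\tilde\sigma}$.
\end{itemize}

Triviality of the superselection structure is the following assumption.

\medskip\noindent
(A) {\it Each DHR representation of $\F^b$ is a direct sum of irreducible ones
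with finite statistics. Besides the vacuum sector, $\F^b$ has no sector if
$\F^b=\F$, and one sector otherwise.}

\medskip\noindent
Thus all sectors of $\F^b$ occur in $\H$, and $\F$ is the canonical field net of
$\F^b$ by the uniqueness theorem of \cite{DR}. For a local Haag-dual covariant
subsystem $\B$, (S3) now gives $\B\subset\F_\B\subset\F$. The net $\F_\B$ is a
covariant subsystem, because $\sigma\mapsto\tilde\sigma$ commutes with the
Poincar\'e action. It is Haag-dual, because it satisfies twisted duality on its
vacuum Hilbert space $\H_{\F_\B}$.

\medskip
It remains to describe graded tensor products. Let $\H_1,\H_2$ have gradings
$\kappa_1,\kappa_2$, and grade $\H_1\otimes\H_2$ by $\kappa_1\otimes\kappa_2$.
Write $X\in B(\H_1\otimes\H_2)$ as $X_0+X_1$, where $X_0$ commutes and $X_1$
anticommutes with $I\otimes\kappa_2$. Put
$$\gamma(X)=X_0+(\kappa_1\otimes I)X_1,\qquad
j(Y)=\gamma(I\otimes Y)=I\otimes Y_++\kappa_1\otimes Y_- .$$
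The map $\gamma$ is linear and $\sigma$-weakly continuous, and
$\gamma^2={\rm id}$. The map $j$ is a normal graded $*$-representation of
$B(\H_2)$. For von Neumann algebras $M_i\subset B(\H_i)$ normalized by
$\kappa_i$, the graded tensor product is
\begin{equation}\label{graded}
M_1\hat\otimes M_2=M_1\otimes M_2^b+\kappa_1M_1\otimes M_2^f
=\gamma(M_1\otimes M_2).
\end{equation}
It is the von Neumann algebra generated by $M_1\otimes I$ and $j(M_2)$. Since
$Zj(Y)Z^*=I\otimes(Y_++i\kappa_2Y_-)$, we have
\begin{equation}\label{twist}
Z\,j(B(\H_2))\,Z^*=I\otimes B(\H_2).
\end{equation}

\section{Classification of subsystems}

In this section $\B$ is a local Haag-dual covariant subsystem of $\F$, with
vacuum representation $\pi_0$ and conditional expectation $\varepsilon$. We
first use (A) to attach a field to any morphism of $\B$.

\begin{lemma}\label{field}
For each morphism $\rho$ of $\B$ there is a homogeneous isometry $\psi\in\F$
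such that
\begin{itemize}
\item[(a)] $\psi B=\rho(B)\psi$ for $B\in\B$;
\item[(b)] $\psi^*T\psi$ is a scalar for $T\in(\rho,\rho)$;
\item[(c)] $u\psi\in\F(\O)$ whenever $u\in\B$ is unitary and
$\rho_1=\Ad u\circ\rho$ is localized in $\O$.
\end{itemize}
\end{lemma}

\begin{proof}
Extend $\rho$ to a morphism $\tilde\rho$ of $\F^b$. By (A) there are an
irreducible morphism $\tau$ of $\F^b$ with finite statistics and an isometry
$w\in(\tau,\tilde\rho)$. Choose a homogeneous isometry $\chi\in H_\tau\subset\F$
and put $\psi=w\chi$. Then (a) is clear, and (b) holds because
$w^*Tw\in(\tau,\tau)=\CC I$.

For (c), choose a unitary $v\in\F^b$ such that $\tau_1=\Ad v\circ\tau$ is
localized in $\O$. Then $u\psi=(uwv^*)(v\chi)$. The first factor lies in
$(\tau_1,\tilde\rho_1)\subset\F^b(\O)$ and the second in
$H_{\tau_1}\subset\F(\O)$.
\end{proof}

\begin{theorem}\label{statistics}
For every morphism $\rho$ of $\B$, the representation $\pi_0\circ\rho$ has an
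irreducible subrepresentation with finite statistics.
\end{theorem}

\begin{proof}
Take $\psi$ as in Lemma \ref{field} and put $T=\varepsilon(\psi\psi^*)$. By (a),
$T$ is a positive element of the von Neumann algebra $(\rho,\rho)$. It is
nonzero, because $\psi$ is localized in a double cone by (c), and so
$(\Omega,T\Omega)=\|\psi^*\Omega\|^2>0$.

Choose $\delta>0$ such that the spectral projection $q$ of $T$ for
$[\delta,\infty)$ is nonzero. Each nonzero projection $p\leq q$ in $(\rho,\rho)$
satisfies
$$\delta\leq\|pTp\|=\|\varepsilon(p\psi\psi^*p)\|\leq\|p\psi\|^2=\psi^*p\psi ,$$
the last term being a scalar by (b). Since $\psi^*\psi=I$, an orthogonal family
of such projections has at most $1/\delta$ members. Hence $(\rho,\rho)$ has a
minimal projection, and $\pi_0\circ\rho$ has an irreducible subrepresentation.

By (S1) we may therefore assume that $\rho$ is irreducible. The map
$\phi(B)=\varepsilon(\psi^*B\psi)$ is a left inverse of $\rho$. Let $u$ be a
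unitary moving $\rho$ to a spacelike double cone. By (c), $\psi$ and $u\psi$ are
spacelike separated, and they have the same parity. Thus
$$\psi^*u^*\rho(u)\psi=(u\psi)^*\psi\,u=\pm\,\psi\,(u\psi)^*u=\pm\,\psi\psi^* .$$
It follows that $\phi(u^*\rho(u))=\pm T\neq0$, so $\rho$ has finite statistics.
\end{proof}

\begin{proposition}\label{factor}
$\F_\B(\MM_4)$ is a factor.
\end{proposition}

\begin{proof}
Let $z$ be a central projection. As $\F_\B$ is irreducible on $\H_{\F_\B}$, we
may replace $z$ by $I-z$ if necessary and assume that $z$ vanishes on
$\H_{\F_\B}$. Suppose that $z\neq0$, and let $\pi_z$ be the representation of
$\B$ on $z\H$.

By Lemma \ref{standard}(c), (S1) and Theorem \ref{statistics}, $\pi_z$ contains
$\pi_0\circ\sigma$ for some irreducible $\sigma$ with finite statistics. The
isometries $\psi_1,\dots,\psi_d$ spanning $H_{\bar\sigma}\subset\F_\B$ commute
with $z$, so $\pi_z\circ\bar\sigma$ is equivalent to a sum of $d$ copies of
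$\pi_z$. But $\pi_z\circ\bar\sigma$ contains $\pi_0\circ\sigma\bar\sigma$, and
hence $\pi_0$. As $\pi_0$ is irreducible, $\pi_z$ contains $\pi_0$.

Now let $V:\H_\B\to\H$ be any isometry intertwining the actions of $\B$. Let
$\psi\in H_\tau$, where $\tau$ is an irreducible morphism of $\B$ with finite
statistics. If $\tau$ is equivalent to the identity, then $\psi\in\B$ and
$V^*\psi V=\pi_0(\psi)$. Otherwise $V^*\psi V=0$, because this operator
intertwines $\pi_0$ and $\pi_0\circ\tau$. So $V^*B\psi V$ is independent of $V$
for $B\in\B$. By the density statement in (S2), $V^*XV$ is independent of $V$
for every $X\in\F_\B(\MM_4)$. Yet $V^*zV=0$ when $V$ is the inclusion of
$\H_\B$, and $V^*zV=I$ when $V$ has range in $z\H$. This is a contradiction.
\end{proof}

We now consider any Haag-dual covariant subsystem $\N$ for which $R=\N(\MM_4)$
is a factor. Put $\H_1=\H_\N$ and $\H_2=\overline{R'\Omega}$. Restriction to
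$\H_1$ is faithful on the factor $R$, and its image is $B(\H_1)$ by Lemma
\ref{standard}(b). So $R$ is of type I, and
\begin{equation}\label{unitary}
XY\Omega\mapsto X\Omega\otimes Y\Omega,\qquad X\in R,\ Y\in R',
\end{equation}
defines a unitary from $\H$ onto $\H_1\otimes\H_2$. We use it to identify the
two spaces. Then $X=\hat X\otimes I$ for $X\in R$. Moreover
$\Omega=\Omega_1\otimes\Omega_2$, $U=U_1\otimes U_2$ and
$\kappa=\kappa_1\otimes\kappa_2$, where $\Omega_i$ is $\Omega$ regarded as a
vector of $\H_i$, and $U_i,\kappa_i$ are the restrictions to $\H_i$. The
projection onto $\overline{R'\Omega}$ is
$$e=|\Omega_1\rangle\langle\Omega_1|\otimes I\in R .$$

The main step is the following.

\begin{proposition}\label{key}
Let $W$ be a wedge and $Q=\F(W)\vee R$. Then $\overline{Q'\Omega}=e\H$.
\end{proposition}

\begin{proof}
The operators $U(L)$ and $\Theta$ fix $\Omega$ and normalize $R$, the latter by
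Lemma \ref{standard}(a). Hence they commute with $e$, and so does $Z$. By (ix)
and covariance, $e$ commutes with the Tomita operator $S=J_W\Delta_W^{1/2}$.
Therefore the set
$$\X=\{X\in B(\H): eX\Omega\in D(S)\ \mbox{ and }\ SeX\Omega=eX^*\Omega\}$$
contains $\F(W)$. It is a linear subspace. It is weakly closed, because the
graph of $S$ is closed and convex. Whether $X$ belongs to $\X$ depends only on
$eXe$.

We claim that $Q\subset\X$. By Lemma \ref{standard}(b), $Q=\F(W)\vee\N(W')$. By
graded locality, the products $FN$ with $F\in\F(W)$ and $N\in\N(W')$ span a
$*$-algebra, which is thus weakly dense in $Q$. Given such a product, use Lemma
\ref{standard}(a) to choose $N_k\in\N(W)$ with $N_k\Omega\to N\Omega$. Since
$\|Xe\|=\|X\Omega\|$ for $X\in R$, we get $eFN_ke\to eFNe$ in norm. As
$FN_k\in\F(W)\subset\X$, it follows that $FN\in\X$. This proves the claim.

Let $f\in Q$ be the projection onto $\overline{Q'\Omega}$, so that $f\leq e$.
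For $F\in\F(W)$, the operator $X=F(e-f)$ lies in $Q$ and annihilates $\Omega$.
Hence
$$(e-f)F^*\Omega=eX^*\Omega=SeX\Omega=0 .$$
Since $\Omega$ is cyclic for $\F(W)$, we conclude that $e=f$.
\end{proof}

For a double cone or wedge $\S$, put
$$D_\S=\{Y\in B(\H_2):j(Y)\in\F(\S)\}.$$
This is a von Neumann algebra normalized by $\kappa_2$, and
$D_\O=\bigcap_{W\supset\O}D_W$.

\begin{theorem}\label{splitting}
Let $\N$ be a Haag-dual covariant subsystem such that $\N(\MM_4)$ is a factor.
Then $\F(\O)=\hat\N(\O)\hat\otimes D_\O$ for every double cone $\O$.
\end{theorem}

\begin{proof}
By (\ref{twist}) and twisted wedge duality,
$$j(D_W)=\F(W)\cap Z^*R'Z=Z^*\,(\F(W')\vee R)'\,Z .$$
As $Z$ fixes $\Omega$ and commutes with $e$, Proposition \ref{key} for $W'$
shows that $j(D_W)\Omega$ is dense in $e\H$. This says that $\Omega_2$ is cyclic
for $D_W$. Hence $\Omega$ is cyclic for the subalgebra
$$\hat\N(W)\hat\otimes D_W=\N(W)\vee(\F(W)\cap Z^*R'Z)$$
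of $\F(W)$. This subalgebra is invariant under the boosts preserving $W$, so it
equals $\F(W)$ by (T1). In other words,
$\gamma(\F(W))=\hat\N(W)\otimes D_W$. Since $\gamma$ is a bijection, we may
intersect over all $W\supset\O$. By (T2) we obtain
$\gamma(\F(\O))=\hat\N(\O)\otimes D_\O$.
\end{proof}

We can now prove the classification theorem \cite[Theorem 3.8]{CC2}.

\begin{theorem}\label{main}
Let $\F$ satisfy {\rm (i)--(ix)} and {\rm (A)}. Let $\B$ be a local Haag-dual
covariant subsystem, with canonical gauge group $G$. Then $\F=\F_\B\vee\B^c$.
The formula $VFC\Omega=F\Omega\otimes C\Omega$, for $F\in\F_\B$ and $C\in\B^c$,
defines a unitary $V:\H\to\H_{\F_\B}\otimes\H_{\B^c}$ which intertwines the
vacua, the gradings and the Poincar\'e representations. It satisfies
$$VFCV^*=(\hat F\otimes I)(I\otimes\hat C_++\hat\kappa\otimes\hat C_-)$$
and, for every $\O$,
$$V\F(\O)V^*=\widehat{\F_\B}(\O)\hat\otimes\widehat{\B^c}(\O),\qquad
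V\B(\O)V^*=\widehat{\F_\B}(\O)^G\otimes I .$$
\end{theorem}

\begin{proof}
By Proposition \ref{factor}, Theorem \ref{splitting} applies to $\N=\F_\B$. Let
$B_1\subset B(\H_1)$ be the restriction of $\B(\MM_4)$, so that
$\B(\MM_4)=B_1\otimes I$. The elements of $B_1$ commute with $\kappa_1$, so
$\gamma$ is a $\B(\MM_4)$-bimodule map. Using (T2), and then the trivial
relative commutant in (S2), we find
$$\gamma(\B^c(\O))=(\hat\N(\O)\otimes D_\O)\cap(B_1'\otimes B(\H_2))
=I\otimes D_\O .$$
Thus $\B^c(\O)=j(D_\O)$, and $\F(\O)=\F_\B(\O)\vee\B^c(\O)$.

Since $\Omega$ is cyclic for $\F(\O)=\hat\N(\O)\hat\otimes D_\O$, the vector
$\Omega_2$ is cyclic for $D_\O$. Also
$j(Y)(\Omega_1\otimes\xi)=\Omega_1\otimes Y\xi$ for $\xi\in\H_2$. Hence
$\H_{\B^c}=\H_2$, and $C=j(\hat C)$ for $C\in\B^c$. In particular
$\widehat{\B^c}(\O)=D_\O$. The unitary (\ref{unitary}) therefore has all the
stated properties, the last one because $\B(\O)=\F_\B(\O)^G$.
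\end{proof}

The result for full subsystems \cite[Theorem 3.4]{CC2} is a special case.

\begin{corollary}
If $\F_\B$ is full in $\F$, then $\F_\B=\F$. In particular, if $\B$ is full,
then $\B=\F^G$ for a compact group $G$ of unbroken internal symmetries with
$\kappa$ in its centre.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, the even elements of $\B^c(\O)$ commute with $\F_\B$, so
they are scalars. Suppose that $\B^c(\O)$ has a nonzero odd element. Then it has
a selfadjoint odd element $C$ with $C^2=I$. If $C_1$ is a spacelike translate of
$C$, then $CC_1$ is even and hence a scalar. So $C_1$ is a nonzero multiple of
$C$, which is impossible because they anticommute. Thus $\B^c$ is trivial and
$\F=\F_\B$. If $\B$ is full then so is $\F_\B$, and the last statement follows
from (S2).
\end{proof}

\begin{remark}
{\rm Apart from providing the inclusion $\F_\B\subset\F$, assumption (A) was used
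only in Lemma \ref{field}. Theorem \ref{splitting} holds for every net
satisfying (i)--(ix), whatever its superselection structure.}
\end{remark}

\appendix
\section{Proof of Lemma \ref{standard}}

Let $E$ be the projection onto $\H_\N$. It commutes with $U$, and hence with
$\kappa$ and $Z$.

\medskip\noindent
(a) Let $\xi$ be orthogonal to $\N(W)\Omega$ and let $N\in\N(\O)$. The function
$x\mapsto(\xi,U(I,x)N\Omega)$ vanishes on the nonempty open set of $x$ with
$\overline{\O}+x\subset W$. By (v) it vanishes identically. So $\N(W)\Omega$ is
dense in $\H_\N$.

By (ix) and (T1), $\N(W)=\F(W)\cap\{E\}'$ for every wedge, and $E$ commutes with
$J_W$. By (ix) again, $E$ commutes with $\Theta$. Therefore
$\Theta\N(W)\Theta^{-1}=\F(-W)\cap\{E\}'=\N(-W)$.

\medskip\noindent
(b) In the same way $J_W\N(W)J_W=\F(W)'\cap\{E\}'=Z\N(W')Z^*$. By (T1) this
gives
\begin{equation}\label{wedge}
\hat\N(W)'=\hat Z\hat\N(W')\hat Z^* .
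\end{equation}
The commutant of $\hat\N(W)\vee\hat\N(W')$ is thus conjugate under $\hat Z$ to
$\hat\N(W)\cap\hat\N(W')$. We show, as in \cite[Proposition A.2]{CC2}, that this
graded algebra is trivial. An odd element anticommutes with its own adjoint, so
it is zero. An even element $X$ is central in $\hat\N(W)$, so it is fixed by the
modular group. Then $X\Omega$ is boost invariant, and $X$ is a scalar.

\medskip\noindent
(c) Take $\N=\B$ and let $X\in\hat\B(\O')'$. For each $W\supset\O$, equation
(\ref{wedge}) shows that $X$ is the restriction of some $X_W\in\B(W)$. If $W_1'$
and $W_2'$ intersect, then $\Omega$ is separating for $\F(W_1)\vee\F(W_2)$, so
$X_{W_1}=X_{W_2}$. The open sets $W'$ cover the connected set $\O'$. Hence $X_W$
does not depend on $W$, and it lies in $\bigcap_{W\supset\O}\B(W)=\B(\O)$. This
proves Haag duality.

For $F\in\F(\O)$, the compression of $F$ to $\H_\B$ commutes with $\hat\B(\O')$.
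It is therefore the restriction of a unique element $\varepsilon(F)\in\B(\O)$.
Extending by continuity, we obtain a conditional expectation with
$\varepsilon(F)\Omega=EF\Omega$. In particular it preserves the vacuum state,
and $\Omega$ is cyclic for $\hat\B(\O)$. By (iv) and (v), the translates of
$\hat\B(\O)$ then generate $B(\H_\B)$. Under this condition, locality and
positivity of the energy imply property B by Borchers' theorem \cite{Bo67}.

Finally, restriction is an isomorphism of $\B(\O')$ onto $\hat\B(\O')$, because
$\Omega$ is separating for $\F(\O')$. The commutants of these algebras contain
$\B(\O)$ and $\hat\B(\O)$ respectively, so they are properly infinite by
property B. Both Hilbert spaces are separable, and so the isomorphism is spatial
\cite[Theorem 7.2.9 and Proposition 9.1.6]{KR}. This is the DHR criterion. \qed

\end{document}
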